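\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\A}{\mathcal A}
\newcommand{\oA}{\overline{\mathcal A}}
\newcommand{\B}{\mathcal B}
\newcommand{\Cm}{\mathcal C_\mu}
\newcommand{\Ld}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\X}{\mathbf X}
\newcommand{\su}{\mathsf u}
\newcommand{\sw}{\mathsf w}
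\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\title{Vinberg's quantisation problem for $\gl_{m|n}$\\ and paths in weight lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two commutative algebras are attached to an even linear form $\mu$ on the Lie superalgebra $\gl_{m|n}$. One is the Mishchenko--Fomenko subalgebra of the symmetric algebra, and the other is the image of the Feigin--Frenkel centre in the enveloping algebra. Molev, Nurcombe and Ragoucy conjectured that the first is the graded image of the second. We prove this for all $m$ and $n$ when the two diagonal blocks of $\mu$ have no common eigenvalue, and for every $\mu$ when $m=1$ or $n=1$. In particular, Vinberg's quantisation problem for $\gl_{m|n}$ has a positive solution for every regular shift. The proof expands the invariants over weighted paths in the weights of the standard representation, and sorts the paths by their number of odd steps. Paths with two odd steps are governed by the intersection of two plane curves, and Haiman's theorem on the isospectral Hilbert scheme then controls all the others.
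\end{abstract}

\section{Introduction}

This paper compares two commutative algebras, recalled below, which depend on an even linear form $\mu$ on the complex Lie superalgebra $\g=\gl_{m|n}$. The first lies in the symmetric algebra $S(\g)$, the second in the enveloping algebra $U(\g)$. For the Lie algebra $\gl_m$, the second is known to quantise the first, by the works \cite{Ryb,FFT,FM}. The corresponding statement for $\gl_{m|n}$ was conjectured in \cite{MNR}.

Our purpose is to prove it on an explicit dense open set of forms $\mu$ for all $m,n$, and without restriction on $\mu$ for $\gl_{m|1}$. Throughout, $m,n\ge1$, and commutativity is meant in the super sense.

\subsection{The symmetric side}

Let $E_{ij}$, $1\le i,j\le m+n$, be the standard basis of $\g$. Set $\bar\imath=0$ for $i\le m$ and $\bar\imath=1$ otherwise. We arrange the generators in the supermatrix
\[
\X=\big((-1)^{\bar\imath}E_{ij}\big)=\begin{pmatrix}x&\psi\\ \phi&y\end{pmatrix},
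\]
whose diagonal blocks $x,y$ have sizes $m,n$. Fix $\mu\in\g^*$ vanishing on the odd part of $\g$, and let $\g_\mu$ be its stabiliser. Applying $\mu$ to the entries of $\X$ gives a block diagonal matrix, which we also write $\mu=\mathrm{diag}(\mu_0,\mu_1)$.

The \emph{Mishchenko--Fomenko subalgebra} $\oA_\mu\subset S(\g)$ is generated by the invariants of $S(\g)$ and their iterated derivatives in the direction $\mu$ (cf.~\cite{MF}). The elements $\str\X^k$ generate $S(\g)^\g$ \cite{Ser}. Hence $\oA_\mu$ is generated by the coefficients of the polynomials $\str(\mu+t\X)^k$ in the variable $t$, for $k\ge1$.

\subsection{The enveloping side}\label{sub:env}

Let $\widehat\g_-=\bigoplus_{r<0}\g[r]$ be the negative part of the loop superalgebra, and let $\tau$ be the derivation given by $[\tau,X[r]]=-rX[r-1]$. The \emph{Feigin--Frenkel centre} $\mathfrak z(\widehat\g)$ is the centre of the affine vertex superalgebra of $\g$ at the critical level. It is a commutative $\tau$-stable subalgebra of $U(\widehat\g_-)^{\g}$. Its image $\A_\mu$ under the homomorphism
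\[
U(\widehat\g_-)\to U(\g),\qquad X[r]\mapsto c^rX+\delta_{r,-1}\,\mu(X),
\]
does not depend on $c\in\C^\times$. It is a commutative subalgebra of $U(\g)^{\g_\mu}$.

Molev and Ragoucy proved that $\str(\tau+\X[-1])^k$, written as a polynomial in $\tau$, has its coefficients in $\mathfrak z(\widehat\g)$ \cite{MR}. The constant term is the sum of $\str\X[-1]^k$ and of monomials having a factor $X[r]$ with $r\le-2$. Let $s_{k,j}\in\A_\mu$ be the coefficient of $c^{-j}$ in the image of this constant term. Then $s_{k,j}$ has degree at most $j$, and its class in $S^j(\g)$ is the coefficient of $t^j$ in $\str(\mu+t\X)^k$. Therefore
\begin{equation}\label{eq:incl}
\oA_\mu\subset\gr\A_\mu .
\end{equation}
In particular, $\oA_\mu$ is Poisson-commutative.

\subsection{Vinberg's problem}

Vinberg asked whether the Mishchenko--Fomenko subalgebras of a simple Lie algebra are graded images of commutative subalgebras of the enveloping algebra \cite{Vin}. Rybnikov showed that $\A_\mu$ is a solution for regular semisimple $\mu$ \cite{Ryb}. Feigin, Frenkel and Toledano Laredo extended this to regular $\mu$, and conjectured it for all $\mu$ \cite{FFT}. Their conjecture was proved in type $A$ by Futorny and Molev \cite{FM}, and in type $C$ by Molev and Yakimova \cite{MY}, who also gave a second proof in type $A$. For $\gl_{m|n}$, the question takes the following form.

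\begin{conjecture}[{\cite[Conjecture A.7]{MNR}}]\label{conj}
We have $\gr\A_\mu=\oA_\mu$ for all $\mu$.
\end{conjecture}

Two difficulties are specific to superalgebras. First, \cite{MNR} obtains generators of $\A_\mu$ only under a conjecture of \cite{MR} on generators of $\mathfrak z(\widehat\g)$, which Adamovi\'c, Feigin and Nakatsuka proved for $n=1$ \cite{AFN}. Second, the proofs for Lie algebras rely on $\oA_\mu$ being a polynomial algebra of known dimension. Here $\oA_\mu$ has nilpotent elements, and transcendence degrees say nothing about them. We know of no earlier proof of Conjecture~\ref{conj} in arbitrary rank, even for generic $\mu$.

\subsection{Main results and strategy}

\begin{theorem}\label{thm:main}
Assume that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\mu_0$ and $\mu_1$ have no common eigenvalue;
\item[(b)] $m=1$ or $n=1$.
\end{enumerate}
Then $\gr\A_\mu=\oA_\mu$. Moreover, $\A_\mu$ is generated by the elements $s_{k,j}$, and it is a maximal commutative subalgebra of $U(\g)^{\g_\mu}$.
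\end{theorem}

Condition (a) says that $\g_\mu$ is purely even. It holds when $\mu$ is \emph{regular}, that is, when $\dim\g_\mu=m+n$. In that case $\g_\mu\subset\A_\mu$, so $\A_\mu$ is maximal commutative in $U(\g)$ itself. The theorem does not use the conjecture of \cite{MR}. It does not cover the case where $m,n\ge2$ and the two blocks share an eigenvalue, and there Conjecture~\ref{conj} remains open.

We deduce Theorem~\ref{thm:main} from two statements about the symmetric algebra. Set
\[
\Cm:=\{F\in S(\g)^{\g_\mu}\mid \{F,\oA_\mu\}=0\}.
\]
This algebra contains $\oA_\mu$.

\begin{theorem}\label{thm:a}
If $\mu_0$ and $\mu_1$ have no common eigenvalue, then $\Cm=\oA_\mu$.
\end{theorem}

\begin{remark}
The proof also determines the size of $\oA_\mu$. Its Poincar\'e series is expressed through the modified Macdonald polynomial of the $m\times n$ rectangle (Corollary~\ref{cor:series}).
\end{remark}

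\begin{theorem}\label{thm:b}
If $n=1$, then $\Cm=\oA_\mu$ for every $\mu$.
\end{theorem}

\begin{proposition}
Theorem~\ref{thm:main} follows from Theorems~\ref{thm:a} and~\ref{thm:b}.
\end{proposition}

\begin{proof}
Since $\gl_{m|n}\cong\gl_{n|m}$, we have $\Cm=\oA_\mu$ under either condition. Let $\A'$ be any commutative subalgebra of $U(\g)^{\g_\mu}$ containing the $s_{k,j}$. Then $\gr\A'$ is a Poisson-commutative subalgebra of $S(\g)^{\g_\mu}$, and it contains $\oA_\mu$ by \S\ref{sub:env}. Hence $\gr\A'\subset\Cm$, and $\gr\A'=\oA_\mu$. This applies to the algebra generated by the $s_{k,j}$, to $\A_\mu$, and to any commutative subalgebra of $U(\g)^{\g_\mu}$ containing $\A_\mu$. These algebras are nested and have the same graded image, so they coincide.
\end{proof}

Our use of paths resembles the method by which Kusumastuti and Moreau compared the symmetric and enveloping filtrations of a Cartan subalgebra \cite{KM}. They expand trace invariants over weighted closed paths in the weights of the standard representation, cut the paths at distinguished steps, and conclude by polynomiality and a bound on degrees. We cut at the \emph{odd} steps. Paths with no odd step contribute polynomials of bounded degree in $t$. Beyond that degree, the first contribution comes from paths with two odd steps. It is a sum over the $mn$ intersection points of the spectral curves of the two blocks. Products of such sums are indexed by subsets of the intersection, and Haiman's theorem \cite{Hai} shows that they form free modules. An argument in codimension one then identifies these modules with the lowest terms of $\Cm$.

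Some ideas have earlier sources. The passage through maximality follows \cite{PY,MY}. Subsets of the roots of a polynomial already label the Bethe vectors of the $\gl_{1|1}$ Gaudin model \cite{MVY}. Haiman's results were applied to current algebras in two variables in \cite{FL}.

The paper proceeds as follows. Section~\ref{sec:gen} introduces weighted paths and gives two criteria on lowest terms. Theorem~\ref{thm:a} is proved in Section~\ref{sec:a}, and Theorem~\ref{thm:b} in Section~\ref{sec:b}. Two facts of linear algebra are postponed to Appendix~\ref{app}.

\section{General setting and weighted paths}\label{sec:gen}

Write $S:=S(\g)=S_0\otimes\Lambda$. Here $S_0$ is the algebra of polynomials in the entries of $x,y$, and $\Lambda$ is the exterior algebra on the entries of $\psi,\phi$. We view $F\in S$ as a polynomial map $z=(x,y)\mapsto F(z)$ from $\Aff:=\gl_m\times\gl_n$ to $\Lambda$. Put $S_j:=S_0\otimes\Lambda^j$ and $S_{\ge j}:=\bigoplus_{i\ge j}S_i$. We call $j$ the \emph{odd degree}, and denote by $F_j$ the component of $F$ in $S_j$.

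The entries of $\psi$ Poisson-commute with one another, and so do those of $\phi$. For a constant $m\times n$ matrix $\beta$, the relations of $\g$ give
\begin{equation}\label{eq:bracket}
\{\psi,\tr(\beta\phi)\}=\beta y-x\beta .
\end{equation}
Let $\{\,,\}'$ be the $S_0$-bilinear bracket defined by these brackets of odd generators. It lowers the total odd degree by two, while $\{\,,\}-\{\,,\}'$ preserves it. At a point $z$ it specialises to a bracket $\{\,,\}_z$ on $\Lambda$, which comes from a symmetric bilinear form on $\Lambda^1$.

For $\nu\in\gl_m$, let $\gl_m^\nu$ be its centraliser, and let $\B(\nu)\subset S(\gl_m)$ be the algebra generated by the coefficients of $\det(w-x-u\nu)$ in $u$ and $w$. The even case of our problem is the following result.

\begin{theorem}[Molev--Yakimova \cite{MY}]\label{thm:MY}
For every $\nu\in\gl_m$, the algebra $\B(\nu)$ is a polynomial algebra of dimension $m+\frac12(m^2-\dim\gl_m^\nu)$. It is a maximal Poisson-commutative subalgebra of $S(\gl_m)^{\gl_m^\nu}$.
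\end{theorem}

Set $\B:=\B(\mu_0)\otimes\B(\mu_1)\subset S_0$. It is generated by the coefficients of
\[
P:=\det(w-x-u\mu_0)\qquad\text{and}\qquad Q:=\det(w-y-u\mu_1).
\]
Apply Theorem~\ref{thm:MY} to each factor. We see that an element of $S_0$ lies in $\B$ as soon as it Poisson-commutes with $\B$ and with the even part of $\g_\mu$.

Let $\varepsilon_1,\dots,\varepsilon_{m+n}$ be the weights of the standard representation $\C^{m|n}$. The difference of two distinct weights is always a root.

\begin{definition}
A \emph{closed path} of length $k$ is a sequence $(\varepsilon_{i_1},\dots,\varepsilon_{i_k},\varepsilon_{i_1})$. A step from $\varepsilon_i$ to $\varepsilon_j$ is \emph{odd} if $\varepsilon_i-\varepsilon_j$ is an odd root. With $\mathbf M=\mu+t\X$, the \emph{weight} of the path is
\[
(-1)^{\bar\imath_1}\,\mathbf M_{i_1i_2}\mathbf M_{i_2i_3}\cdots\mathbf M_{i_ki_1}\in S[t].
\]
\end{definition}

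Thus $\str\mathbf M^k$ is the sum of the weights of the closed paths of length $k$. The odd degree of a weight is the number of odd steps, which is even. Let $K$ be the space of $m\times n$ matrices. Let $\mathsf l$ and $\mathsf r$ be the commuting operators on $K$ of left multiplication by $\mu_0+tx$ and right multiplication by $\mu_1+ty$.

\begin{lemma}\label{lem:paths}
Let $h\in\C[s]$, and put $h^\flat(a,b):=\big(h'(a)-h'(b)\big)/(a-b)$. Modulo $S_{\ge4}[t]$, we have
\[
\str h(\mu+t\X)\equiv\tr h(\mu_0+tx)-\tr h(\mu_1+ty)+t^2\tr\big((h^\flat(\mathsf l,\mathsf r)\psi)\,\phi\big).
\]
\end{lemma}

\begin{proof}
We may take $h=s^k$. The paths with no odd step give the first two terms. The weight of a path is invariant under rotation, because moving $\mathbf M_{i_1i_2}$ to the end produces the sign $(-1)^{\bar\imath_1+\bar\imath_2}$.

A path with two odd steps has one step in the block $\psi$ and one in the block $\phi$. Its $k$ rotations are distinct, and exactly one of them ends with the step in $\phi$. Cut that rotation at its two odd steps. Each of the two pieces stays in one diagonal block, so these paths contribute
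\[
k\,t^2\sum_{a+b=k-2}\tr\big((\mu_0+tx)^a\,\psi\,(\mu_1+ty)^b\,\phi\big).
\]
This is the third term.
\end{proof}

We study $\oA_\mu$ through its lowest terms. Set
\[
\Ld_j:=\{H_j\mid H\in\oA_\mu\cap S_{\ge j}\}.
\]
Then $\Ld_i\Ld_j\subset\Ld_{i+j}$, and $\Ld_0\subset\B$ by Lemma~\ref{lem:paths}. The odd degree is bounded and $\oA_\mu\subset\Cm$. By successive subtractions, the equality $\Cm=\oA_\mu$ is therefore a consequence of the following property:
\begin{equation}\label{eq:goal}
F_j\in\Ld_j\qquad\text{for all }j\ge0\text{ and all }F\in\Cm\cap S_{\ge j}.
\end{equation}
The next lemma describes $F_j$ at one point, and the one after it describes $F_j$ globally.

\begin{lemma}\label{lem:point}
Let $z\in\Aff$. Assume that the orthogonal of $\g_\mu\cap\Lambda^1$ for $\{\,,\}_z$ has a basis $\psi^1,\dots,\psi^r,\phi^1,\dots,\phi^r$ such that:
\begin{enumerate}
\item[(1)] the nonzero brackets between basis vectors are exactly the $\{\psi^p,\phi^p\}_z$, $1\le p\le r$;
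\item[(2)] each $\xi_p:=\psi^p\phi^p$ is the value at $z$ of an element of $\Ld_2$.
\end{enumerate}
Let $F\in\Cm\cap S_{\ge j}$. If $j$ is odd, then $F_j(z)=0$. If $j=2k$, then $F_j(z)$ is a linear combination of the products $\xi_J:=\prod_{p\in J}\xi_p$ with $|J|=k$.
\end{lemma}

\begin{proof}
For $\theta\in\g_\mu\cap\Lambda^1$, the component of odd degree $j-1$ of $\{\theta,F\}=0$ is $\{\theta,F_j\}'$. The operators $\{\theta,\cdot\}_z$ are contractions, so $F_j(z)$ lies in the exterior algebra on the $\psi^p,\phi^p$.

For $H\in\oA_\mu\cap S_{\ge2}$, the component of odd degree $j$ of $\{H,F\}=0$ is $\{H_2,F_j\}'$. By (2), we get $\{\xi_p,F_j(z)\}_z=0$ for all $p$. By (1), the operator $\{\xi_p,\cdot\}_z$ multiplies a monomial by a nonzero constant times the difference of its degrees in $\psi^p$ and in $\phi^p$. Hence only the monomials $\xi_J$ occur in $F_j(z)$.
\end{proof}

\begin{lemma}\label{lem:global}
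Assume that $\B$ lies in the field of fractions of $\Ld_0$. Let $\Delta\in\B$ be nonzero, and let $b_1,\dots,b_r\in\Ld_j$ be linearly independent at all points of $\{\Delta\ne0\}$ outside a closed subset of codimension at least two. Let $F\in\Cm\cap S_{\ge j}$, and assume that $F_j(z)$ lies in the span of the $b_i(z)$ for general $z$. Then $F_j\in\sum_i\B[\Delta^{-1}]\,b_i$.
\end{lemma}

\begin{proof}
Write $F_j=\sum c_ib_i$, where the $c_i$ are rational functions on $\Aff$. By Cramer's rule they are regular wherever the $b_i$ are independent. Hence $c_i\in S_0[\Delta^{-1}]$.

For $H\in\oA_\mu$, consider the derivation $\delta_H:=\{H_0,\cdot\}+\{H_2,\cdot\}'$. For $G\in S_{\ge j}$, the component of odd degree $j$ of $\{H,G\}$ is $\delta_HG_j$. So $\delta_H$ kills $F_j$, and it kills the $b_i$ because $\oA_\mu\subset\Cm$. It follows that $\sum\{H_0,c_i\}b_i=0$, and so $\{H_0,c_i\}=0$. Thus $c_i$ commutes with $\Ld_0$, and therefore with $\B$.

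In the same way, $c_i$ commutes with the even part of $\g_\mu$, whose action preserves the odd degree. For large $e$ we have $\Delta^ec_i\in S_0$, and then $\Delta^ec_i\in\B$ by Theorem~\ref{thm:MY}.
\end{proof}

\section{The proof for disjoint spectra}\label{sec:a}

In this section we prove Theorem~\ref{thm:a}, so $\mu_0$ and $\mu_1$ have no common eigenvalue. Put $N:=mn=\dim K$. For $z=(x,y)$, define operators on $K$ by
\[
T_z\beta:=x\beta-\beta y,\qquad T_\mu\beta:=\mu_0\beta-\beta\mu_1 .
\]
Our assumption means that $T_\mu$ is invertible, and it implies that $\g_\mu\cap\Lambda^1=0$. Set
\[
\su:=-T_\mu^{-1}T_z,\qquad \sw\beta:=x\beta+\mu_0\,(\su\beta).
\]
Both operators depend linearly on $z$. For $u\in\C$, we have
\begin{equation}\label{eq:ker}
\ker(\su-u)=\{\beta\in K\mid(x+u\mu_0)\beta=\beta(y+u\mu_1)\},
\end{equation}
and $\sw$ acts on this space as left multiplication by $x+u\mu_0$.

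The forms of top degree of $P$ and $Q$ in $(u,w)$ are $\det(w-u\mu_0)$ and $\det(w-u\mu_1)$. They have constant coefficients and are coprime. Hence $\B[u,w]/(P,Q)$ is a free $\B$-module of rank $N$. In particular, for every $z$ the two spectral curves meet in a subscheme $Z_z\subset\C^2$ of length $N$.

Let $\Omega\subset\Aff$ be the open set where $\su$ has $N$ distinct nonzero eigenvalues.

\begin{lemma}\label{lem:generic}
The set $\Omega$ is not empty. For $z\in\Omega$, the scheme $Z_z$ consists of $N$ distinct points $(u_p,w_p)$, and $K$ has a basis $(\beta_p)$ such that $\su\beta_p=u_p\beta_p$ and $\sw\beta_p=w_p\beta_p$. In particular, $\su$ and $\sw$ commute for all $z$.
\end{lemma}

\begin{proof}
Choose bases in which $\mu_0,\mu_1$ are upper triangular, and take $x,y$ diagonal. The eigenvalues of $\su$ are then fixed nonzero multiples of the differences $x_{ii}-y_{aa}$. They are distinct and nonzero for general $x,y$.

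Let $z\in\Omega$, and let $\beta_p$ span $\ker(\su-u_p)$. The space \eqref{eq:ker} is stable under left multiplication by $x+u_p\mu_0$. So for some $w_p$ we have
\[
(x+u_p\mu_0)\beta_p=w_p\beta_p=\beta_p(y+u_p\mu_1).
\]
Thus $(u_p,w_p)\in Z_z$. These $N$ points are distinct, so they exhaust $Z_z$. The last assertion follows by density.
\end{proof}

For $g\in\C[u,w]$, we may now define
\[
\xi_g:=\tr\big((g(\su,\sw)\,T_\mu^{-1}\psi)\,\phi\big)\in S_2 .
\]
At $z\in\Omega$, write $T_\mu^{-1}\psi=\sum_p\beta_p\psi^p$, and put $\phi^p:=\tr(\beta_p\phi)$ and $\xi_p:=\psi^p\phi^p$. The $\psi^p,\phi^p$ form a basis of $\Lambda^1$. By \eqref{eq:bracket}, we have $\{T_\mu^{-1}\psi,\phi^q\}_z=\su\beta_q$. Hence
\begin{equation}\label{eq:diag}
\{\psi^p,\phi^q\}_z=u_p\,\delta_{pq},\qquad \xi_g(z)=\sum_{p=1}^Ng(u_p,w_p)\,\xi_p .
\end{equation}

\begin{lemma}\label{lem:xi}
We have $\Ld_0=\B$, and $\xi_g\in\Ld_2$ for all $g\in\C[u,w]$.
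\end{lemma}

\begin{proof}
Fix $k,j\ge0$ and an integer $M>k+j+2$. Let $\chi_0,\chi_1$ be the characteristic polynomials of $\mu_0,\mu_1$. They are coprime, so there is $h\in\C[s]$ with
\[
h\equiv\frac{s^{k+1}}{k+1}\pmod{\chi_0^{M+1}},\qquad h\equiv0\pmod{\chi_1^{M+1}}.
\]
By the Cayley--Hamilton theorem, $t$ divides $\chi_0(\mu_0+tx)$ and $\chi_1(\mu_1+ty)$. Hence $h'(\mathsf l)\equiv\mathsf l^k$ and $h'(\mathsf r)\equiv0$ modulo $t^M$. Moreover $\mathsf l-\mathsf r=T_\mu(1-t\su)$. So Lemma~\ref{lem:paths} gives, modulo $t^M$ and $S_{\ge4}$,
\begin{equation}\label{eq:sep}
\str h(\mu+t\X)\equiv\frac{\tr(\mu_0+tx)^{k+1}}{k+1}+t^2\tr\big((\mathsf l^k(1-t\su)^{-1}T_\mu^{-1}\psi)\,\phi\big).
\end{equation}
The coefficients of the left-hand side lie in $\oA_\mu$. Hence those of $\tr(\mu_0+tx)^{k+1}$ lie in $\Ld_0$. By symmetry, so do those of $\tr(\mu_1+ty)^{k+1}$. As $k$ varies, these elements generate $\B$.

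The first term of \eqref{eq:sep} has degree at most $k+1$ in $t$. So the coefficient of $t^{k+j+2}$ on the left lies in $S_{\ge2}$. Write $\mathsf l^k=\sum_{i=0}^kt^iG_i$. The coefficient of $t^{k+j}$ in $\mathsf l^k(1-t\su)^{-1}$ is $\sum_iG_i\su^{k+j-i}$. At $z\in\Omega$, this operator sends $\beta_p$ to
\[
u_p^j\,(x+u_p\mu_0)^k\beta_p=u_p^jw_p^k\,\beta_p .
\]
It is therefore equal to $\su^j\sw^k$, and $\xi_{u^jw^k}\in\Ld_2$.
\end{proof}

For $0\le k\le N$, let $\M_k\subset S_{2k}$ be the $\B$-module spanned by the products $\xi_{g_1}\cdots\xi_{g_k}$, with $\M_0=\B$. By Lemma~\ref{lem:xi}, we have $\M_k\subset\Ld_{2k}$. We now show that $\M_k$ is free.

Let $H_N$ be the Hilbert scheme of $N$ points in $\C^2$. The \emph{isospectral Hilbert scheme} $X_N\subset H_N\times(\C^2)^N$ is the reduced fibre product of $H_N$ and $(\C^2)^N$ over the symmetric power $(\C^2)^N/\mathfrak S_N$. Over a reduced subscheme $Z$, its fibre is the set of the $N!$ orderings of $Z$.

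\begin{theorem}[Haiman \cite{Hai}]\label{thm:Haiman}
The projection $X_N\to H_N$ is finite and flat of degree $N!$. The coordinate ring of its fibre over the monomial ideal of a partition $\lambda$ is a bigraded $\mathfrak S_N$-module, whose Frobenius characteristic is the modified Macdonald polynomial $\widetilde H_\lambda(q,t)$.
\end{theorem}

The family $\B[u,w]/(P,Q)$ defines a morphism $\operatorname{Spec}\B\to H_N$. Let $\Pc$ be the coordinate ring of the pullback of $X_N$. It is a projective $\B$-module, and an $\mathfrak S_N$-equivariant quotient of $\B[u_1,w_1,\dots,u_N,w_N]$. Set
\[
\Pc_k:=\Pc^{\mathfrak S_k\times\mathfrak S_{N-k}}.
\]

\begin{proposition}\label{prop:free}
The $\B$-module $\M_k$ is isomorphic to $\Pc_k$. It is free of rank $\binom Nk$.
\end{proposition}

\begin{proof}
The module $\Pc_k$ is a direct summand of $\Pc$, so it is projective. Its fibre at the image of $z\in\Omega$ is the algebra of functions on the $k$-element subsets of $Z_z$. Since $\B$ is a polynomial algebra, $\Pc_k$ is free of rank $\binom Nk$.

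Let $\Sigma_k:=\C[u_1,w_1,\dots,u_k,w_k]^{\mathfrak S_k}$. We claim that $\B\otimes\Sigma_k\to\Pc_k$ is onto. By Weyl's theorem on vector invariants of symmetric groups, the $\B$-algebra $\Pc_k$ is generated by the sums $\sum_{i\le k}g(u_i,w_i)$ and $\sum_{i>k}g(u_i,w_i)$, with $g\in\C[u,w]$. The sum over all $i$ is a function on $(\C^2)^N/\mathfrak S_N$, so its image in $\Pc$ lies in $\B$. The sums of the second kind are thus superfluous, and the claim follows.

As a vector space, $\Sigma_k$ is the $k$-th symmetric power of $\C[u,w]$. So there is a surjective $\B$-linear map
\[
\Theta\colon\B\otimes\Sigma_k\to\M_k,\qquad
\sum_{\sigma\in\mathfrak S_k}\prod_{i=1}^kg_i(u_{\sigma(i)},w_{\sigma(i)})\longmapsto\xi_{g_1}\cdots\xi_{g_k}.
\]
The $\xi_p$ commute and have square zero. By \eqref{eq:diag}, for $z\in\Omega$ we get
\[
\Theta(f)(z)=\sum_{|J|=k}f(z;J)\,\xi_J ,
\]
where $f(z;J)$ is the value of $f$ at $z$ and at the points of $Z_z$ indexed by $J$. The $\xi_J$ are linearly independent, so $\Theta(f)=0$ if and only if all these values vanish. The image of $\Omega$ is dense in $\operatorname{Spec}\B$, and $\Pc_k$ is projective. Hence this holds if and only if $f$ maps to zero in $\Pc_k$. The two surjections have the same kernel.
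\end{proof}

\begin{lemma}\label{lem:codim}
A basis of $\M_k$ is linearly independent at all points of $\Aff$ outside a closed subset of codimension at least two.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cyclic}, it suffices to find, for $z$ outside such a subset, a polynomial in $\su,\sw$ which is a cyclic endomorphism of $K$.

Decompose $K$ into the joint generalised eigenspaces $K_{(u,w)}$ of $\su$ and $\sw$. Let $\lambda,\lambda'$ be the Jordan types of $x+u\mu_0$ and $y+u\mu_1$ at the eigenvalue $w$. By \eqref{eq:ker},
\[
\dim\big(\ker(\su-u)\cap K_{(u,w)}\big)=\sum_{i,j}\min(\lambda_i,\lambda'_j).
\]
This number exceeds one in only two situations. Either $w$ is a multiple root of both characteristic polynomials, or one of the two matrices has an eigenspace of dimension at least two for $w$. For fixed $(u,w)$, each condition has codimension at least four in $\Aff$. Letting $(u,w)$ vary, we obtain a set whose closure has codimension at least two.

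Outside this set, $\su$ is cyclic on each $K_{(u,w)}$. The projectors onto these spaces are polynomials in $\su,\sw$. Adding a general linear combination of them to $\su$ gives a cyclic endomorphism of $K$.
\end{proof}

We have now all that is needed for Theorem~\ref{thm:a}.

\begin{proof}[Proof of Theorem~\ref{thm:a}]
We check \eqref{eq:goal}. Let $F\in\Cm\cap S_{\ge j}$. By \eqref{eq:diag} and Lemma~\ref{lem:xi}, the hypotheses of Lemma~\ref{lem:point} hold at every $z\in\Omega$. Hence $F_j=0$ unless $j=2k$ with $k\le N$. In that case $F_j(z)$ is a combination of the $\xi_J$, and so it lies in the span of the values of $\M_k$ at $z$.

By Proposition~\ref{prop:free} and Lemma~\ref{lem:codim}, we may apply Lemma~\ref{lem:global} to a basis of $\M_k$, with $\Delta=1$. It gives $F_j\in\M_k\subset\Ld_j$.
\end{proof}

For a graded space $V$, let $\ch V$ be its Poincar\'e series in the variable $q$. Let $\langle\,,\rangle$ be the Hall inner product, and $h_k$ the complete symmetric functions.

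\begin{corollary}\label{cor:series}
If $\mu_0$ and $\mu_1$ have no common eigenvalue, then
\[
\ch\,\gr\A_\mu=\ch\oA_\mu=\ch\B\cdot\sum_{k=0}^{N}q^{2k}\,\big\langle\widetilde H_{(m^n)}(q,q),\,h_kh_{N-k}\big\rangle .
\]
\end{corollary}

\begin{proof}
The proof above shows that $\Ld_{2k}=\M_k$, and that $\Ld_j=0$ for odd $j$. Give $u$ and $w$ degree one. Then $\xi_g$ has degree $2+\deg g$, so the isomorphism $\Pc_k\cong\M_k$ raises degrees by $2k$.

The series $\ch\Pc_k/\ch\B$ is that of the fibre of $\Pc_k$ at the origin. This fibre consists of the $\mathfrak S_k\times\mathfrak S_{N-k}$-invariant functions on the fibre of $X_N$ over an ideal generated by two coprime binary forms of degrees $m$ and $n$. Such ideals form a connected family of points of $H_N$ fixed by dilations. By flatness, the graded character is constant along the family. We compute it at $(u^m,w^n)$ by Theorem~\ref{thm:Haiman}.
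\end{proof}

\section{The proof for $\gl_{m|1}$}\label{sec:b}

In this section we prove Theorem~\ref{thm:b}. The plan is that of Section~\ref{sec:a}. The new feature is that the two curves may now have a common component, and this imposes a cancellation condition in odd degree zero.

Let $n=1$, so that $\psi$ is a column, $\phi$ is a row and $y$ is a scalar. Adding a scalar matrix to $\mu$ changes neither $\oA_\mu$ nor $\g_\mu$, so we may assume that $\mu_1=0$. Let $d$ be the rank of $\mu_0$. If $d=m$, Theorem~\ref{thm:a} applies. If $d=0$, then $\Cm=S^\g=\oA_\mu$. From now on, $1\le d<m$.

Euclidean division gives
\[
P=(w-y)\,\widetilde P(w,u)+R(u),\qquad R(u)=\det(y-x-u\mu_0)=\sum_{i=0}^dR_iu^i .
\]
So $\B$ is generated by $y$, the $R_i$ and the coefficients of $\widetilde P$. The $R_i$ are nonzero, because $\mu_0$ has rank $d$, and their degrees $m-i$ are distinct and positive. By Lemma~\ref{lem:linear}, applied to the matrix $x-y$, they belong to a system of free generators of $\B$. Put $\C[R]:=\C[R_0,\dots,R_d]$ and
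\[
\gamma(u):=\phi\,(y-x-u\mu_0)^{-1}\psi .
\]

\begin{lemma}\label{lem:eta}
For each $a\in\C$, there are even elements $\eta(a),\mathbf R(a)\in S[R(a)^{-1}]$ such that
\begin{enumerate}
\item[(1)] $\eta(a)\equiv y+\gamma(a)$ modulo odd degree $\ge4$, and $\mathbf R(a)\equiv R(a)$ modulo odd degree $\ge2$;
\item[(2)] $\mathbf R(a)\,\eta(a)^e\in\oA_\mu$ for all $e\ge0$.
\end{enumerate}
Moreover, $\Ld_0$ contains the elements $R_iy^e$ and the coefficients of $\widetilde P$.
\end{lemma}

\begin{proof}
Put $X=x+a\mu_0$. Cutting the paths based at $\varepsilon_{m+1}$ at their returns to that weight leads to the equation
\[
\eta=y+\phi\,(\eta-X)^{-1}\psi .
\]
The matrix $y-X$ is invertible over $S_0[R(a)^{-1}]$, and the odd variables are nilpotent. So iteration from $\eta=y$ yields a solution $\eta=\eta(a)$, which satisfies (1). With $\beta:=(\eta-X)^{-1}\psi$, we have
\[
\begin{pmatrix}1&-\beta\\0&1\end{pmatrix}
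\begin{pmatrix}X&\psi\\\phi&y\end{pmatrix}
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}
=\begin{pmatrix}X-\beta\phi&0\\\phi&\eta\end{pmatrix}.
\]
Set $\mathbf P(w):=\det(w-X+\beta\phi)$. Then
\[
\frac{\mathbf P(w)}{w-\eta}=w^{m-1}\exp\Big(-\sum_{k\ge1}\frac{\str(\X+a\mu)^k}{k\,w^k}\Big),
\]
and the coefficients of this series in $w^{-1}$ lie in $\oA_\mu$. The coefficient of $w^{-e-1}$ is $\mathbf P(\eta)\eta^e$, so we take $\mathbf R(a):=\mathbf P(\eta)$. In odd degree zero, the series reduces to $\widetilde P(w,a)+R(a)/(w-y)$. Varying $a$ gives the last assertion.
\end{proof}

In particular, $y$ lies in the field of fractions of $\Ld_0$, and so does $\B$.

We need a local form of $\gamma$. Write $\mu_0=\iota\pi$, where $\iota$ is an $m\times d$ matrix and $\pi$ is a $d\times m$ matrix, both of rank $d$. Fix $a\in\C$. On the open set $\{R(a)\ne0\}$, put
\[
M:=y-x-a\mu_0,\qquad C:=\pi M^{-1}\iota,\qquad\psi':=\pi M^{-1}\psi,\qquad\phi':=\phi M^{-1}\iota .
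\]
The standard formulas for a perturbation of rank $d$ read
\[
R(u)=R(a)\det\big(1-(u-a)C\big),\qquad
\gamma(u)=\gamma(a)+(u-a)\,\phi'\big(1-(u-a)C\big)^{-1}\psi' .
\]
The map $z\mapsto C$ is a submersion. So $C$ is cyclic outside a closed subset of codimension at least two, and for general $z$ it has distinct nonzero eigenvalues $c_1,\dots,c_d$.

At such a point, let $\psi^p$ and $\phi^p$ be the coordinates of $\psi'$ and $\phi'$ in an eigenbasis of $C$ and its dual basis, and put $\xi_p:=\psi^p\phi^p$. The roots of $R$ are the numbers $u_p=a+1/c_p$, and
\begin{equation}\label{eq:res}
\gamma(u)=\gamma(\infty)+\sum_{p=1}^d\frac{\kappa_p}{u-u_p},\qquad \kappa_p=c_p^{-2}\,\xi_p .
\end{equation}
The $u_p$ and the residues $\kappa_p$ do not depend on $a$.

Fix $1\le k\le d$. For $\ell\ge2$, let $W_\ell$ be the space of polynomials $f(s_1,\dots,s_k;s_{k+1},\dots,s_d)$ which are symmetric in each of the two groups of variables, and have degree at most $\ell-2$ in each variable of the first group and at most $\ell$ in each variable of the second. For $f\in W_\ell$ and general $z$, set
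\[
\Theta_\ell(f):=R_d^{\,\ell}\sum_{|J|=k}f(u_J;u_{J^c})\prod_{p\in J}\kappa_p .
\]

\begin{lemma}\label{lem:theta}
Each $\Theta_\ell(f)$ extends to an element of $S_{2k}$, and $\B\,\Theta_\ell(f)\subset\Ld_{2k}$.
\end{lemma}

\begin{proof}
Take distinct numbers $a_1,\dots,a_\ell$, a polynomial $h$ of degree at most $\ell-2$, and $e\ge0$. Put
\[
\mathbf D:=\sum_{i=1}^\ell\frac{h(a_i)\,\eta(a_i)}{\prod_{j\ne i}(a_i-a_j)},\qquad
\mathbf E:=\eta(a_1)^e\,\mathbf D^k\prod_{i=1}^\ell\mathbf R(a_i).
\]
Expanding $\mathbf D^k$, we see from Lemma~\ref{lem:eta}(2) that $\mathbf E\in\oA_\mu$. The divided difference of $h$ of order $\ell-1$ is zero, so $\mathbf D$ has no term of odd degree zero. By \eqref{eq:res} and Lagrange interpolation,
\[
\mathbf D_2=-\sum_{p=1}^d\frac{h(u_p)}{\prod_i(u_p-a_i)}\,\kappa_p .
\]
Since $\kappa_p^2=0$, it follows that $\mathbf E\in S_{\ge2k}$ and
\[
\mathbf E_{2k}=\pm k!\,y^e\,\Theta_\ell(f),\qquad\text{where}\quad
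f=\prod_{p\le k}h(s_p)\ \prod_{p>k}\ \prod_{i=1}^\ell(s_p-a_i).
\]
As $h$ and the $a_i$ vary, these polynomials span $W_\ell$. So $y^e\Theta_\ell(f)\in\Ld_{2k}$ for all $f\in W_\ell$. Finally, $\B$ is generated by $y$ and $\Ld_0$.
\end{proof}

Let $\M_k\subset\Ld_{2k}$ be the $\B$-module spanned by all the $\Theta_\ell(f)$.

\begin{proposition}\label{prop:refl}
\begin{enumerate}
\item[(1)] For $a\in\C$, the module $\M_k[R(a)^{-1}]$ has a basis of $\binom dk$ elements of $\M_k$ over $\B[R(a)^{-1}]$. This basis is linearly independent at each point of $\{R(a)\ne0\}$ where $C$ is cyclic. At a general point, its values span the same space as the $\xi_J$ with $|J|=k$.
\item[(2)] We have $\M_k=\bigcap_{a\in\C}\M_k[R(a)^{-1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma:=\bigoplus_\ell W_\ell$. We make it a graded $\C[R]$-module by letting $R(u)$ act as multiplication by $\prod_p(u-s_p)$, from $W_\ell$ to $W_{\ell+1}$. The maps $\Theta_\ell$ then define a surjective $\B$-linear map
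\[
\Theta\colon\B\otimes_{\C[R]}\Gamma\to\M_k .
\]

(1) We have $R_d=R(a)\prod_p(-c_p)$. By \eqref{eq:res},
\[
\Theta_\ell(f)=\pm R(a)^\ell\sum_{|J|=k}f^a(c_J;c_{J^c})\,\xi_J,\qquad
f^a:=\prod_{p\le k}c_p^{\ell-2}\prod_{p>k}c_p^{\ell}\cdot f\Big(a+\frac1{c_1},\dots,a+\frac1{c_d}\Big).
\]
The map $f\mapsto f^a$ is a bijection of $W_\ell$ onto itself. So after inverting $R(a)$, the pair $(\C[R],\Gamma)$ becomes
\[
\Big(\C[R(a)^{\pm1}]\otimes\C[c_1,\dots,c_d]^{\mathfrak S_d},\quad
\C[R(a)^{\pm1}]\otimes\C[c_1,\dots,c_d]^{\mathfrak S_k\times\mathfrak S_{d-k}}\Big).
\]
The second ring is free of rank $\binom dk$ over the first. It is spanned over it by the symmetric polynomials in $c_1,\dots,c_k$ alone.

Under $\Theta$, these polynomials give the linear combinations of products of $k$ elements $\phi'g(C)\psi'$, with $g\in\C[s]$. By Lemma~\ref{lem:cyclic}, such products span a space of dimension at least $\binom dk$ wherever $C$ is cyclic. So the image of a basis is linearly independent at these points, and (1) follows.

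(2) The module $\Gamma$ is torsion-free and $\B$ is free over $\C[R]$. So (1) shows that $\Theta$ is injective.

Multiplication of binary forms is a finite flat morphism $\nu\colon\PP^k\times\PP^{d-k}\to\PP^d$, with $\nu^*\mathcal O(1)=\mathcal O(1,1)$. We have $W_\ell=H^0(\PP^k\times\PP^{d-k},\mathcal O(\ell-2,\ell))$, and this space of sections is zero for $\ell<2$. Thus
\[
\Gamma=\bigoplus_{\ell\in\mathbb Z}H^0\big(\PP^d,\mathcal E(\ell)\big),\qquad\mathcal E:=\nu_*\mathcal O(-2,0).
\]
In other words, $\Gamma$ is the module of sections of a vector bundle on $\C^{d+1}\setminus\{0\}$. For distinct $a_0,\dots,a_d$, the open sets $\{R(a_i)\ne0\}$ cover this variety. Hence $\Gamma=\bigcap_i\Gamma[R(a_i)^{-1}]$. This finite intersection is preserved by the flat extension $\C[R]\subset\B$, which proves (2).
\end{proof}

It remains to treat odd degree zero.

\begin{lemma}\label{lem:cancel}
If $F\in\Cm$, then $F_0\in\Ld_0$.
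\end{lemma}

\begin{proof}
Lemma~\ref{lem:global}, with $\Delta=1$ and the single element $b_1=1$, gives $F_0\in\B$. Let $I\subset\B$ be the ideal generated by $R_0,\dots,R_d$. It is prime of codimension $d+1$, and $I\subset\Ld_0$ by Lemma~\ref{lem:eta}. So it suffices to show that $F_0$ is congruent modulo $I$ to a polynomial in the coefficients of $\widetilde P$.

The matrix $\mu_0$ has $m-d$ Jordan blocks with eigenvalue zero. Choose a basis of $\C^m$ whose first vector $v$ is the eigenvector of a smallest such block. Let $\mu'$ be the operator induced by $\mu_0$ on $\C^m/\C v$. The centraliser of a matrix has dimension $\sum(2i-1)\lambda_i$, summed over the Jordan types $\lambda$ at all eigenvalues. Hence $\dim\gl_{m-1}^{\mu'}=\dim\gl_m^{\mu_0}-2(m-d)+1$, and Theorem~\ref{thm:MY} gives
\begin{equation}\label{eq:dim}
\dim\B(\mu')=\dim\B(\mu_0)-d-1 .
\end{equation}

Consider the linear subspace $\Sigma:=\{(x,y)\mid xv=yv\}$ of $\Aff$. On $\Sigma$, let $x'$ be the operator induced by $x$ on $\C^m/\C v$. There we have $R=0$ and $\widetilde P=\det(w-x'-u\mu')$. So restriction to $\Sigma$ maps $\B/I$ onto $\C[y]\otimes\B(\mu')$. Both rings are domains, and they have the same dimension by \eqref{eq:dim}. This map is therefore an isomorphism.

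We are left to prove that $F_0|_\Sigma$ does not depend on $y$ when $x'$ is fixed. The first entry $\phi_1$ of $\phi$ lies in $\g_\mu$, because $\mu_0v=0$. The component of odd degree one of $\{F,\phi_1\}=0$ is
\[
\{F_0,\phi_1\}+\{F_2,\phi_1\}'=0 .
\]
By \eqref{eq:bracket}, the second term vanishes on $\Sigma$. For the first term, the relations $\{x_{ij},\phi_1\}=-\delta_{i1}\phi_j$ and $\{y,\phi_1\}=-\phi_1$ show that the coefficient of $\phi_1$ is $-(\partial_{x_{11}}+\partial_y)F_0$. Hence this derivative vanishes on $\Sigma$. The vector field $\partial_{x_{11}}+\partial_y$ is tangent to $\Sigma$ and leaves $x'$ fixed, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
We check \eqref{eq:goal}. The case $j=0$ is Lemma~\ref{lem:cancel}, so let $F\in\Cm\cap S_{\ge j}$ with $j>0$.

Take a general point $z$, and use the local form with $a=0$. By \eqref{eq:bracket}, the matrix of the brackets $\{\psi_i,\phi_l\}_z$ is $M$. So the form on $\Lambda^1$ is nondegenerate, and the matrix of brackets between $\psi'$ and $\phi'$ is $C$. Thus $\{\psi^p,\phi^q\}_z=c_p\delta_{pq}$.

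The space $\g_\mu\cap\Lambda^1$ has dimension $2(m-d)$. It is spanned by the elements $\alpha\psi$, for rows $\alpha$ with $\alpha\iota=0$, and $\phi\beta$, for columns $\beta$ with $\pi\beta=0$. These elements are orthogonal to the entries of $\psi'$ and $\phi'$. Comparing dimensions, we see that the $\psi^p,\phi^p$ form a basis of the orthogonal of $\g_\mu\cap\Lambda^1$. By Proposition~\ref{prop:refl}(1) with $k=1$, each $\xi_p$ is a value of an element of $\Ld_2$.

So Lemma~\ref{lem:point} applies, and $F_j=0$ unless $j=2k$ with $1\le k\le d$. In that case, $F_j(z)$ lies in the span of the values of $\M_k$ for general $z$. For each $a\in\C$, apply Lemma~\ref{lem:global} with $\Delta=R(a)$ to the basis of Proposition~\ref{prop:refl}(1). We get $F_j\in\M_k[R(a)^{-1}]$. By Proposition~\ref{prop:refl}(2), $F_j\in\M_k\subset\Ld_j$.
\end{proof}

\appendix

\section{Two facts of linear algebra}\label{app}

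\begin{lemma}\label{lem:cyclic}
Let $\psi_1,\dots,\psi_r,\phi_1,\dots,\phi_r$ be linearly independent elements of degree one in an exterior algebra. For an $r\times r$ matrix $H$, put $\xi(H):=\sum_{a,b}H_{ab}\psi_b\phi_a$. If $G$ is a cyclic matrix and $0\le k\le r$, then the products
\[
\xi(g_1(G))\cdots\xi(g_k(G)),\qquad g_1,\dots,g_k\in\C[s],
\]
span a space of dimension at least $\binom rk$.
\end{lemma}

\begin{proof}
We have $\xi(H)^k=\pm k!\sum_{I,J}\det(H_{IJ})\,\psi_J\phi_I$, where $I,J$ run over the $k$-element subsets of $\{1,\dots,r\}$ and the sign depends only on $k$. So it suffices to bound from below the dimension of the span of the operators $\bigwedge^kg(G)$ on $\bigwedge^k\C^r$.

Since $G$ is cyclic, $\C^r$ is a quotient of $\C[s]$ on which $G$ acts as $s$. So $\bigwedge^k\C^r$ is a quotient of the space of alternating polynomials in $s_1,\dots,s_k$, and $\bigwedge^kg(G)$ acts as multiplication by $g(s_1)\cdots g(s_k)$. These products span the symmetric polynomials, and every alternating polynomial is a symmetric multiple of the Vandermonde determinant. Hence the operators, applied to the class of this determinant, span $\bigwedge^k\C^r$.
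\end{proof}

\begin{lemma}\label{lem:linear}
Let $\nu\in\gl_m$. For $1\le q\le m$, let $V_q$ be the span of those coefficients of $\det(w-x-u\nu)$ which have degree $q$ in $x$. Then $\B(\nu)$ is the symmetric algebra of $V_1\oplus\cdots\oplus V_m$.
\end{lemma}

\begin{proof}
By homogeneity we may set $u=1$. The part of degree $q$ in $x$ of $\det(w-\nu-x)$ is a combination of the minors of size $m-q$ of $w-\nu$. It has degree at most $m-q$ in $w$, and it is divisible by the greatest common divisor $D_q(w)$ of these minors. Hence $\dim V_q\le m-q+1-\deg D_q$.

We have $\deg D_q=\sum_\lambda\sum_{i>q}\lambda_i$, where $\lambda$ runs over the Jordan types of $\nu$ at its eigenvalues. So $\sum_{q\ge1}\deg D_q=\frac12(\dim\gl_m^\nu-m)$, and
\[
\sum_{q=1}^m\dim V_q\le m+\tfrac12\big(m^2-\dim\gl_m^\nu\big)=\dim\B(\nu)
\]
by Theorem~\ref{thm:MY}. Since the $V_q$ generate $\B(\nu)$, a basis of their sum is algebraically independent.
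\end{proof}

\end{document}
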